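\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\QED}{\hfill [QED]}

\begin{document}
\begin{center}
{\LARGE\bf A short proof of the classification of irreducible integrable
modules for toroidal Lie algebras with finite dimensional weight spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

Let $\g$ be a finite dimensional complex simple Lie algebra. The
polynomial maps from $\C^*$ to $\g$, enlarged by a central element and a
derivation, form an affine Lie algebra. Its irreducible integrable modules
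with finite dimensional weight spaces were determined by Chari [C] and by
Chari and Pressley [CP]. Replacing $\C^*$ by $(\C^*)^n$ leads to the toroidal
Lie algebra $\tau$ (see [MEY]). For $n\ge 2$ the central extension is infinite
dimensional, and a classification has to decide how much of it can act.

This was settled by Eswara Rao [E], building on [E1] and [E3]. Up to an
automorphism of $\tau$, an irreducible integrable module with finite
dimensional weight spaces is a component of a loop module. The loop module is
made from a tensor product of integrable highest weight modules, either of
$\g$ (Example (4.1)) or of its affine algebra (Example (4.2)).

In this paper we give a short proof of that classification (Theorem (5.1)). It
treats all $n\ge1$, and zero and non-zero level, together. The tools are the
representation theory of $\fsl_2$, Weyl's theorem on complete reducibility, the
PBW theorem, the Nullstellensatz, and the first properties of the highest
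weight modules $L(\lambda)$. The case $n=1$ is not assumed.

Section 1 fixes the notation. In section 2 we find a highest weight. A single
step along a root string carries a weight to degree zero, where there are only
finitely many weights, and this gives all the bounds we need (Lemma (2.4)).

Section 3 concerns $\fsl_2$ alone and rests on one identity (Lemma (3.1)). The
identity has two consequences. First, the unwanted central elements are
nilpotent on the highest weight space, because they occur as ``eigenvalues'' of
a locally nilpotent derivation (Proposition (3.2)). Second, a certain ideal of a
Laurent polynomial ring is proper, and any zero of this ideal gives the
evaluation points of the module (Proposition (3.3)). In section 4 we construct
the two families of modules and dispose of the centre. Section 5 contains the
theorem.

The proof in [E] obtains the highest weight from the proof of the affine case in
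[C]. It then analyses the centre according to the rank of its support, using a
result of Futorny [F] on Heisenberg algebras, passes to ungraded modules and
cofinite ideals, and refers to [E3] when the centre acts trivially. Khandai [Kh]
gave another proof for modules with non-trivial central action. It relies on the
complete reducibility of integrable affine modules of non-zero level and on
Garland's identities [G], and it also determines the isomorphism classes, which
we do not discuss. Pal [P] treats level zero for the wider class of Lie tori, by
adapting the argument of [C] and reducing to the classification of finite
dimensional modules. None of these tools is needed below.

Several ingredients are not new. The loop modules come from [CP], [E1] and [E].
Lemma (2.3), and the remark that a homogeneous central element is zero or
invertible, are in [E]; we include their proofs. The use of root strings goes
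back to [C]. Lemma (3.1) is an elementary relative of the identities of [G]. The
conclusion of Proposition (3.3) is familiar from the theory of Weyl modules,
where the highest weight space is described by symmetric powers of the
coordinate ring ([CP2], [FL], [CFK]); see [LM] for highest weight spaces over
Jordan algebras. What we contribute is the arguments for (2.4), (3.2) and (3.3),
and the resulting route to the theorem.

\section*{Section 1}

All vector spaces are over $\C$, and associative algebras have an identity. Let
$\h$ be a Cartan subalgebra of $\g$, let $\Delta$ be the set of roots, and let
$\theta$ be the highest root for a fixed choice of positive roots. Normalize the
invariant form by $(\theta,\theta)=2$. For $\alpha\in\Delta$ fix an
$\fsl_2$-triple $e_\alpha,h_\alpha,f_\alpha$, where $h_\alpha$ is the coroot.
Then $\kappa_\alpha=(e_\alpha,f_\alpha)=2/(\alpha,\alpha)$ is a positive integer,
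and $\kappa_\theta=1$.

Let $n\ge1$ and $A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $\cZ=\Omega_A/dA$ be the
space of differentials modulo exact ones. It is spanned by the classes $t^mK_i$
of $t^m\,dt_i/t_i$ ($m\in\Z^n$, $1\le i\le n$), subject to
$\sum_i m_it^mK_i=0$. Let $D$ have basis $d_1,\dots,d_n$, and write $x(a)$ for
$x\otimes a$. The toroidal Lie algebra is $\tau=(\g\otimes A)\oplus\cZ\oplus D$,
with
\[
[x(a),y(b)]=[x,y](ab)+(x,y)\,b\,da. \tag{1.1}
\]
Here $\cZ$ commutes with $(\g\otimes A)\oplus\cZ$, the $d_i$ commute with each
other, and $\ad d_i$ multiplies $x(t^m)$ and $t^mK_j$ by $m_i$.

A $\tau$-module is \emph{integrable} if it is the direct sum of its weight spaces
for $\h\oplus\sum_i\C K_i\oplus D$, and all the real root vectors
$e_\alpha(t^m)$ act locally nilpotently.

An element $g\in GL(n,\Z)$ acts on $A$ by $t^m\mapsto t^{gm}$. It therefore acts
on $\g\otimes A$, on $\cZ$, and on $D$, viewed as the span of the derivations
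$t_i\,\partial/\partial t_i$. This gives an automorphism of $\tau$ which sends
$\sum s_iK_i$ to $\sum(gs)_iK_i$. Twisting a module by it preserves
irreducibility, integrability and finite dimensionality of the weight spaces.

We shall use the following standard facts.

\paragraph*{(1.2)} Let $M$ be a module for $\fsl_2=\langle e,h,f\rangle$ on which
$h$ is diagonalizable and $e,f$ are locally nilpotent. Let $M_j$ be the
$j$-eigenspace of $h$. Then $M$ is a direct sum of finite dimensional irreducible
modules. So the eigenvalues of $h$ are integers, and $f^k$ is injective on $M_j$
for $0\le k\le j$. If $h$ has a largest eigenvalue $N$, then $N\ge0$,
$f^{N+1}M_N=0$, and $f^N:M_N\to M_{-N}$ is bijective with inverse $e^N/(N!)^2$.

\paragraph*{(1.3)} (Nullstellensatz.) A non-zero commutative algebra of at most
countable dimension has a \emph{character}, that is, a homomorphism onto $\C$.

\paragraph*{(1.4)} (See [K], Chapters 3, 7, 9 and 10.) Let $\cG$ be either $\g$ or
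the affine algebra $(\g\otimes\C[t_n^{\pm1}])\oplus\C K_n\oplus\C d_n$. In both
cases $\cG\subset\tau$. Write the triangular decompositions of $\cG$ and of its
derived algebra as
\[
\cG=\cN^-\oplus\cH\oplus\cN^+,\qquad \cG'=\cN^-\oplus\cH'\oplus\cN^+ .
\]
Let $\alpha_i$ be the simple roots of $\cG$ and $e_i,h_i,f_i$ the corresponding
triples. The $h_i$ form a basis of $\cH'$. We have $\cH=\cH'$ in the finite case
and $\cH=\cH'\oplus\C d_n$ in the affine case. Let $\lambda\in\cH^*$ be dominant
integral, which means that all $\lambda(h_i)$ are non-negative integers. The
irreducible highest weight module $L(\lambda)$ has finite dimensional weight
spaces, and the real root vectors act locally nilpotently on it. Its only vectors
killed by $\cN^+$ are the multiples of the highest weight vector $v_\lambda$.

\section*{Section 2}

Let $V$ be an irreducible integrable $\tau$-module with finite dimensional weight
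spaces. Each $K_i$ is central in $\tau$ and diagonalizable on $V$, so it acts as a
scalar. By (1.1), for $\alpha\in\Delta$ and $s\in\Z^n$ the elements
\[
e_\alpha(t^s),\qquad h_\alpha+\kappa_\alpha\sum_i s_iK_i,\qquad f_\alpha(t^{-s})
\]
form an $\fsl_2$-triple. Taking $\alpha=\theta$ and using (1.2), we see that the
$K_i$ act as integers. After twisting by $GL(n,\Z)$ we may therefore assume that
\[
K_1=\dots=K_{n-1}=0\quad\text{and}\quad K_n=\ell\ge0\quad\text{on } V. \tag{2.1}
\]
No twist is needed if all $K_i$ act as zero.

Since $V$ is generated by any weight vector, the joint eigenspaces of $D$ give a
grading $V=\bigoplus_{m\in\Z^n}V_m$ compatible with the grading of $\tau$. We
index it so that $V_0\ne0$. Let $P_m$ be the set of $\h$-weights of $V_m$. Applied
to the triple above, (1.2) gives
\[
\mu\in P_m,\quad 0\le k\le\mu(h_\alpha)+\kappa_\alpha\ell s_n
\quad\Longrightarrow\quad \mu-k\alpha\in P_{m-ks}. \tag{2.2}
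\]

\paragraph*{(2.3) Lemma} \emph{The set $P_0$ is finite.}

\paragraph*{Proof} The algebra $\g$ has a basis of elements which act locally
finitely on $V_0$. By the PBW theorem and Weyl's theorem, $V_0$ is a direct sum of
finite dimensional irreducible $\g$-modules. In each summand choose a weight $\mu$
of least length. Then $\mu(h_\alpha)\le1$ for all $\alpha\in\Delta$, since
otherwise $\mu-\alpha$ would be a shorter weight. Only finitely many integral
weights satisfy these inequalities, and each has finite multiplicity in $V_0$. So
there are only finitely many summands. \QED

\paragraph*{(2.4) Lemma} \emph{(1) The union of the sets $P_m$ with
$\ell m_n\ge0$ is finite.}

\emph{(2) If $\ell>0$, then $m_n$ is bounded above on $\{m: V_m\ne0\}$.}

\paragraph*{Proof} Let $C\ge0$ be the largest of the integers $\nu(h_\alpha)$,
where $\nu\in P_0$ and $\alpha\in\Delta$.

(1) Let $\mu\in P_m$ with $\ell m_n\ge0$. If $\mu(h_\alpha)>0$, then (2.2) with
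$s=m$ and $k=1$ gives $\mu-\alpha\in P_0$. Hence
\[
\mu(h_\alpha)\le C+2\qquad\text{for all }\alpha\in\Delta. \tag{$*$}
\]
Only finitely many integral weights satisfy $(*)$.

(2) Let $\mu\in P_m$ with $m_n\ge0$, and choose $\alpha$ with
$\mu(h_\alpha)\ge0$. Put $k=C+3$ and $s=(0,\dots,0,k)$. By (2.2),
$\mu-k\alpha\in P_{m-ks}$. But $(*)$ for $\mu$ gives
\[
(\mu-k\alpha)(h_{-\alpha})=2k-\mu(h_\alpha)\ge C+4 .
\]
So $(*)$ fails for $\mu-k\alpha$, and the last coordinate of $m-ks$ must be
negative. That is, $m_n<k^2$. \QED

\medskip
To $V$ we now attach the following data:
\[
\cG=\g,\ \ r=n\ \ \text{if }\ell=0;\qquad\quad
\cG\text{ affine},\ \ r=n-1\ \ \text{if }\ell>0 .
\]
For $\mu\in\cH^*$ let $V^\mu$ be the $\mu$-eigenspace of $\cH$ in $V$. It may be
infinite dimensional.

\paragraph*{(2.5) Proposition} \emph{There is $\lambda\in\cH^*$ such that
$V^\lambda\neq0$, and $V^{\lambda+\beta}=0$ whenever $\beta$ is a non-empty sum of
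positive roots of $\cG$.}

\paragraph*{Proof} If $\ell=0$, then $V$ has finitely many $\h$-weights by
(2.4)(1), and we take a maximal one. If $\ell>0$, let $q\ge0$ be the largest value
of $m_n$ in (2.4)(2). By (2.4)(1) the space $\bigoplus_{m_n=q}V_m$ has finitely
many $\cH$-weights, and we take a maximal one. This works because $\beta$ either
is positive on $d_n$ or is a sum of positive roots of $\g$. \QED

\section*{Section 3}

In this section $r\ge0$ is arbitrary, $B=\C[t_1^{\pm1},\dots,t_r^{\pm1}]$ and
$\cZ_B=\Omega_B/dB$. We give $(\fsl_2\otimes B)\oplus\cZ_B$ the bracket (1.1), with
$(e,f)=1$. Let $M$ be a module for this algebra such that
\begin{enumerate}
\item[(a)] $K_1,\dots,K_r$ act as zero;
\item[(b)] $e(u)$ and $f(u)$ act locally nilpotently for every monomial $u=t^m$;
\item[(c)] $h$ is diagonalizable and has a largest eigenvalue $N$.
\end{enumerate}
Put $T=M_N$. This space is killed by $e(B)$ and is stable under the subalgebra
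$\mathfrak a=h(B)\oplus\cZ_B$. By (a), the operators $e(u^{-1}),h,f(u)$ satisfy the
relations of $\fsl_2$ on $M$. So by (1.2), $f(u)^{N+1}T=0$ and
$f(u)^N:T\to M_{-N}$ is bijective.

Let $w=e^N/(N!)^2:M_{-N}\to T$ be the inverse of $f^N$. Define a linear map
\[
\Phi:B^{\otimes N}\to\End T,\qquad
\Phi(b_1\otimes\dots\otimes b_N)=w\,f(b_1)\cdots f(b_N),
\]
where $B^{\otimes0}=\C$. Then $\Phi(1)$ is the identity. The element
$e^Nf(b_1)\cdots f(b_N)$ of the enveloping algebra has $h$-weight zero. By the PBW
theorem it lies in $U(\mathfrak a)$ modulo the left ideal generated by $e(B)$. Hence
\emph{every value of $\Phi$ is the action on $T$ of an element of $U(\mathfrak a)$.}

\paragraph*{(3.1) Lemma} \emph{Let $b\in B$, let $u$ be a monomial, and put
$z=b\,u^{-1}du\in\cZ_B$. Then}
\[
h(b)f(u)^N+f(u)^Nh(b)=2z\,f(u)^N\quad\text{on }T .
\]
\emph{In particular $w\,h(b)=-h(b)\,w$ on $M_{-N}$.}

\paragraph*{Proof} Put $E=e(bu^{-1})$ and $F=f(u)$. By (1.1), $Y=[E,F]$ equals
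$h(b)-z$. The element $[Y,F]=-2f(bu)$ commutes with $F$. So the elements
$F^{N-k}YF^k$, for $k=0,\dots,N$, form an arithmetic progression, and
\[
[E,F^{N+1}]=\sum_{k=0}^NF^{N-k}YF^k=\frac{N+1}{2}\,\bigl(F^NY+YF^N\bigr).
\]
The left side kills $T$, because both $E$ and $F^{N+1}$ do. This is the first
assertion. For $u=1$ it reads $h(b)f^N=-f^Nh(b)$ on $T$. Composing with $w$ on both
sides gives the second. \QED

\paragraph*{(3.2) Proposition} \emph{Each element $t^mK_i$ of $\cZ_B$ acts
nilpotently on $T$.}

\paragraph*{Proof} Take $b=t^m$ and $u=t_i$, so that $z=t^mK_i$. The operator
$X=w\,f(u)^N=\Phi(u\otimes\dots\otimes u)$ is invertible on $T$. Applying $w$ to the
identity (3.1) gives $[h(b),X]=-2zX$. Since $z$ commutes with $h(b)$,
\[
(\ad h(b))^k X=(-2z)^kX\qquad(k\ge1).
\]
Now $\ad h(b)$ maps $\mathfrak a$ into $\cZ_B$ and kills $\cZ_B$, so it is a locally
nilpotent derivation of $U(\mathfrak a)$. As $X$ comes from $U(\mathfrak a)$, the left
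side vanishes for large $k$. As $X$ is invertible, $z^k=0$ on $T$. \QED

\paragraph*{(3.3) Proposition} \emph{Suppose that $\cZ_B$ acts as zero on $M$. Let
$S\subset\End T$ be a commutative subalgebra containing all the $h(b)$, and let $\psi$
be a character of $S$. Then there are points $x_1,\dots,x_N\in(\C^*)^r$ such that}
\[
\psi(h(b))=b(x_1)+\dots+b(x_N)\qquad(b\in B).
\]

\paragraph*{Proof} View $B^{\otimes N}$ as the ring of Laurent polynomials in $N$
points $x_1,\dots,x_N$ of $(\C^*)^r$, and let $p_b\in B^{\otimes N}$ be the function
$b(x_1)+\dots+b(x_N)$. We have
\[
[h(b),\,f(b_1)\cdots f(b_N)]=-2\sum_{j}f(b_1)\cdots f(bb_j)\cdots f(b_N).
\]
Restrict this to $T$, apply $w$, and use $w\,h(b)=-h(b)\,w$. The result is
\[
h(b)\Phi(y)+\Phi(y)h(b)=2\,\Phi(p_b\,y)\qquad(y\in B^{\otimes N}).
\]
The values of $\Phi$ lie in $S$, so
$\psi(\Phi(p_by))=\psi(h(b))\,\psi(\Phi(y))$. Thus the linear form $\psi\circ\Phi$
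vanishes on the ideal generated by the elements $p_b-\psi(h(b))$, $b\in B$. It takes
the value $1$ at $1$, so this ideal is proper. By (1.3) the ideal has a zero
$(x_1,\dots,x_N)$, which is what we had to find. \QED

\section*{Section 4}

We now describe the two families of modules. In each case
$B=\C[t_1^{\pm1},\dots,t_r^{\pm1}]$, and there is a surjective homomorphism
\[
\pi:\tau\to\tilde\cG=(\cG'\otimes B)\oplus D ,
\]
where $D$ acts on $\cG'\otimes B$ by the degree derivations.

\paragraph*{(4.1) Example} Let $\cG=\g$ and $r=n$. The map $\pi$ is the quotient map
by $\cZ$.

\paragraph*{(4.2) Example} Let $\cG$ be the affine algebra and $r=n-1$. The map $\pi$
is the identity on $D$ and on $\g\otimes A=\g\otimes\C[t_n^{\pm1}]\otimes B$. It sends
$t^mK_n$ to $K_n\otimes t^m$ if $m_n=0$, and it kills all other $t^mK_i$. It follows
directly from (1.1) that $\pi$ is a homomorphism. Its kernel is spanned by the
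$t^mK_i$ with $i<n$ or $m_n\ne0$.

\medskip
In either example, choose an integer $p\ge0$, distinct points
$a_1,\dots,a_p\in(\C^*)^r$, non-zero dominant integral weights
$\lambda_1,\dots,\lambda_p$ of $\cG$, and $\gamma\in\C^n$. In the affine case we require
$\lambda_k(d_n)=0$. Put
\[
L=L(\lambda_1)\otimes\dots\otimes L(\lambda_p),\qquad
v=v_{\lambda_1}\otimes\dots\otimes v_{\lambda_p},
\]
with $L=\C$ if $p=0$. For $x\in\cG'$ let $x^{(k)}$ denote its action on the $k$th
factor. Then $\tilde\cG$, and hence $\tau$, acts on $L\otimes B$ by
\begin{align*}
x(t^m)\,(y\otimes t^s)&=\sum_k a_k^m\,x^{(k)}y\otimes t^{m+s}&&(m,s\in\Z^r),\\
d_i\,(y\otimes t^s)&=(s_i+\gamma_i)\,y\otimes t^s&&(i\le r),\\
d_n\,(y\otimes t^s)&=(d_ny+\gamma_ny)\otimes t^s&&(\text{affine case}).
\end{align*}
Here $a_k^m$ is the value of $t^m$ at $a_k$. Let
$V(\underline\lambda,\underline a,\gamma)$ be the submodule generated by $v\otimes1$.

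We record a consequence of the PBW theorem.

\paragraph*{(4.3)} Let $\zeta$ be a non-zero weight vector of a $\tilde\cG$-module, killed
by $\cN^+\otimes B$. Then the $\cH$-eigenspace of $U(\tilde\cG)\zeta$ which contains
$\zeta$ is $U(\cH'\otimes B)\zeta$.

\paragraph*{(4.4) Proposition} \emph{The $\tau$-module
$V(\underline\lambda,\underline a,\gamma)$ is irreducible and integrable, and has finite
dimensional weight spaces.}

\paragraph*{Proof} The weight spaces of $L\otimes B$ are the spaces $L_\mu\otimes t^s$,
where $L_\mu$ is a weight space of $L$. They are finite dimensional. A real root vector
of $\tau$ acts as a sum of $p$ commuting locally nilpotent operators, by (1.4). So only
irreducibility remains. We may assume $p\ge1$. For $x\in\cH'$,
\[
x(t^m)\,(v\otimes t^s)=\psi(x(t^m))\,v\otimes t^{m+s},\qquad\text{where}\quad
\psi(x(t^m))=\sum_k\lambda_k(x)\,a_k^m .
\]
Let $\Gamma\subset\Z^r$ be the monoid generated by those $m$ for which
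$\psi(\cH'\otimes t^m)\ne0$. Then $U(\cH'\otimes B)(v\otimes t^s)$ is spanned by the
vectors $v\otimes t^{s+m}$ with $m\in\Gamma$.

\paragraph*{Claim} \emph{$\Gamma$ is a group.} Let $m\in\Gamma$ and $x=\sum_ih_i$. All
$\lambda_k(x)$ are positive. So, after collecting equal values of $a_k^{-m}$, Vandermonde's
determinant shows that $\sum_k\lambda_k(x)(a_k^{-m})^j\ne0$ for some $j\ge1$. Then
$-jm\in\Gamma$, and $-m=(j-1)m-jm\in\Gamma$. This proves the claim.

\medskip
Let $W$ be a non-zero submodule of $V(\underline\lambda,\underline a,\gamma)$. Choose a
non-zero weight vector $y\otimes t^s\in W$ of maximal $\cH$-weight. For $x\in\cN^+$ we have
$\sum_ka_k^m\,x^{(k)}y=0$ for all $m\in\Z^r$. The functions $m\mapsto a_k^m$ are distinct
characters of $\Z^r$, hence linearly independent. So $x^{(k)}y=0$ for every $k$, and
$y\in\C v$ by (1.4). Thus $v\otimes t^s\in W$. By (4.3), $s\in\Gamma$. By the claim,
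$-s\in\Gamma$, and so $v\otimes1\in W$. \QED

\medskip
We return to the module $V$ of section 2, satisfying (2.1), with the algebra $\cG$ and the
integer $r$ attached to it there. Fix $\lambda$ as in (2.5) and put $T=V^\lambda$.

\paragraph*{(4.5) Proposition} \emph{The kernel of $\pi$ acts as zero on $V$.}

\paragraph*{Proof} Let $z=t^mK_i$. Its kernel and its image in $V$ are submodules, so $z$
is either zero or bijective on $V$.

Suppose that $\ell>0$ and $m_n\ne0$. If $z$ were bijective, the set $\{s:V_s\neq0\}$ would
be stable under adding $\pm m$, contrary to (2.4)(2). So $z$ acts as zero.

In both examples, the remaining elements to be considered are the $t^mK_i$ with $i\le r$ and
$t^m\in B$. The triple $e_\theta,h_\theta,f_\theta$ makes
\[
M=\bigoplus_{k\ge0}V^{\lambda-k\theta}
\]
a module for $(\fsl_2\otimes B)\oplus\cZ_B$, because $V^{\lambda+\theta}=0$. Conditions (a),
(b) and (c) of section 3 hold, and the top eigenspace of $h_\theta$ in $M$ is $T$. By (3.2),
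$z$ is nilpotent on $T\ne0$. So $z$ is not bijective on $V$, and it acts as zero. \QED

\section*{Section 5}

\paragraph*{(5.1) Theorem} \emph{Let $n\ge1$. The modules
$V(\underline\lambda,\underline a,\gamma)$ of Examples (4.1) and (4.2) are irreducible
integrable $\tau$-modules with finite dimensional weight spaces. Conversely, let $V$ be an
irreducible integrable $\tau$-module with finite dimensional weight spaces.}
\begin{enumerate}
\item[(1)] \emph{If $K_1,\dots,K_n$ act as zero, then all of $\cZ$ acts as zero, and $V$ is
isomorphic to a module of Example (4.1).}
\item[(2)] \emph{Otherwise, after twisting by an automorphism in $GL(n,\Z)$, the module $V$ is
isomorphic to a module of Example (4.2) with $p\ge1$.}
\end{enumerate}

\paragraph*{Proof} The first assertion is (4.4). For the converse we may assume (2.1), and we
keep the notation $\cG,r,\lambda,T$. By (4.5), $V$ is a $\tilde\cG$-module. By (2.5),
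$\cN^+\otimes B$ kills $T$. Let $S$ be the image in $\End T$ of the commutative algebra
$U(\cH'\otimes B)$. By (1.3), $S$ has a character $\psi$, which we also regard as a character
of $U(\cH'\otimes B)$.

For each simple root $\alpha_i$ of $\cG$, the triple $e_i,h_i,f_i$ makes
$\bigoplus_{k\ge0}V^{\lambda-k\alpha_i}$ a module for $\fsl_2\otimes B$. It satisfies the
conditions of section 3, with $\cZ_B$ acting as zero and with top eigenspace $T$. By (3.3)
there are points $x_{ij}\in(\C^*)^r$, $1\le j\le\lambda(h_i)$, such that
$\psi(h_i(b))=\sum_jb(x_{ij})$.

Let $a_1,\dots,a_p$ be the distinct points among all the $x_{ij}$. Define non-zero dominant
integral weights by
\[
\lambda_k(h_i)=\#\{j:x_{ij}=a_k\},
\]
with $\lambda_k(d_n)=0$ in the affine case. Then
\[
\psi(x(t^m))=\sum_k\lambda_k(x)\,a_k^m\qquad(x\in\cH',\ m\in\Z^r). \tag{5.2}
\]
If $\ell>0$, then $\sum_k\lambda_k(K_n)=\ell$, and so $p\ge1$.

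Choose a non-zero weight vector $\xi\in T$, and define $\gamma$ by $d_i\xi=\gamma_i\xi$. Put
$V'=V(\underline\lambda,\underline a,\gamma)$ and $\eta=v\otimes1\in V'$. By (5.2) with $m=0$,
the vectors $\xi$ and $\eta$ have the same weight. Both are killed by $\cN^+\otimes B$.

\paragraph*{Claim} \emph{If $y\in U(\cH'\otimes B)$ kills $\xi$, then it kills $\eta$.} Since
$\xi$ is a weight vector, we may assume that $y$ is homogeneous, of degree $m\in\Z^r$. By
(4.3), $T=U(\cH'\otimes B)\xi$. By commutativity $y$ kills all of $T$, so $\psi(y)=0$. By
(5.2), $y\eta=\psi(y)\,v\otimes t^m=0$. This proves the claim.

\medskip
Let $W\subset V\oplus V'$ be the submodule generated by $(\xi,\eta)$. By (4.3) and the claim,
$(0,\eta)\notin W$. Since $V'$ is irreducible, $W\cap(0\oplus V')=0$. Also $W$ projects onto
$V$. Hence $W$ is the graph of a homomorphism $V\to V'$ which sends $\xi$ to $\eta$. Both
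modules are irreducible, so this is an isomorphism. \QED

\paragraph*{(5.3) Remark} The modules $V(\underline\lambda,\underline a,\gamma)$ are those
which [E] denotes by $V(\overline\psi)$ and realizes as the first component of a loop module.
There the points run through a product of finite subsets of $\C^*$, and zero weights are
allowed. This gives the same modules, since every finite subset of $(\C^*)^r$ lies in such a
product. The shift $\gamma$ of the eigenvalues of $D$ is left implicit in [E]. In case (2) it
can be removed by the automorphism of $\tau$ which sends $d_i$ to $d_i-(\gamma_i/\ell)K_n$ and
fixes $(\g\otimes A)\oplus\cZ$. In case (1) it has to be kept, as the one dimensional modules
($p=0$) show.

\newpage
\begin{center}
{\bf References}
\end{center}
\begin{enumerate}
\item[{[C]}] Chari, V. {\it Integrable representations of affine Lie-algebras.} Invent. Math.
85, 317--335 (1986).
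\item[{[CFK]}] Chari, V., Fourier, G. and Khandai, T. {\it A categorical approach to Weyl
modules.} Transform. Groups 15, 517--549 (2010).
\item[{[CP]}] Chari, V. and Pressley, A. {\it New unitary representations of loop groups.}
Math. Ann. 275, 87--104 (1986).
\item[{[CP2]}] Chari, V. and Pressley, A. {\it Weyl modules for classical and quantum affine
algebras.} Represent. Theory 5, 191--223 (2001).
\item[{[E]}] Eswara Rao, S. {\it Classification of irreducible integrable modules for toroidal
Lie-algebras with finite dimensional weight spaces.} J. Algebra 277, 318--348 (2004);
arXiv:math/0209060.
\item[{[E1]}] Eswara Rao, S. {\it Iterated loop modules and a filtration for vertex
representation of toroidal Lie algebras.} Pacific J. Math. 171, 511--528 (1995).
\item[{[E3]}] Eswara Rao, S. {\it Classification of irreducible integrable modules for
multi-loop algebras with finite dimensional weight spaces.} J. Algebra 246, 215--225 (2001).
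\item[{[F]}] Futorny, V. {\it Representations of affine Lie algebras.} Queen's Papers in Pure
and Applied Mathematics (1997).
\item[{[FL]}] Feigin, B. and Loktev, S. {\it Multi-dimensional Weyl modules and symmetric
functions.} Comm. Math. Phys. 251, 427--445 (2004).
\item[{[G]}] Garland, H. {\it The arithmetic theory of loop algebras.} J. Algebra 53, 480--551
(1978).
\item[{[K]}] Kac, V. {\it Infinite dimensional Lie algebras.} Third edition, Cambridge
University Press (1990).
\item[{[Kh]}] Khandai, T. {\it Irreducible integrable representations of toroidal Lie
algebras.} arXiv:1607.04389.
\item[{[LM]}] Lau, M. and Mathieu, O. {\it Jordan algebras and weight modules.}
arXiv:2312.16766.
\item[{[MEY]}] Moody, R.V., Eswara Rao, S. and Yokonuma, T. {\it Toroidal Lie algebras and
vertex representations.} Geom. Dedicata 35, 283--307 (1990).
\item[{[P]}] Pal, S. {\it Integrable modules for graded Lie tori with finite-dimensional weight
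spaces.} arXiv:2005.07381.
\end{enumerate}

\end{document}
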